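\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\title{Tight Thresholds for Envy-Free Allocations of Goods and Chores\\ under Dissimilar Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiset with $t$ types of indivisible items is to be divided among $n$ additive agents, who form $d$ groups with a common valuation in each group. How many copies $\mu$ of each type guarantee an envy-free allocation? Let $g$ be the greatest common divisor of the group sizes, and let $\delta$ be the smallest angle between the valuations of two groups. Gagushin, Mertzanidis, and Psomas~\cite{GMP} proved that $\mu\in O(tn^3/(g\delta^2))$. They left open the gap to the lower bound $\Omega(n^2/(g\delta))$ of Gorantla, Marwaha, and Velusamy~\cite{GMV}.

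We close this gap. For every $d$ and $t$, it suffices to have $30n^2/(g\sin\delta)$ copies, and the allocation can then be found in polynomial time. We also determine the dependence on the number of groups: up to factors polylogarithmic in $n/g$, the threshold is $n^2/(gd\delta)$. In particular, it is $\widetilde\Theta(n/\delta)$ when all agents have distinct valuations, where the previous bound was $O(n^3/\delta^2)$. All our bounds hold for both goods and chores.
\end{abstract}

\tableofcontents

\section{Introduction}

An allocation is \emph{envy-free} if every agent likes her own bundle at least as much as any other. With indivisible items such an allocation may not exist, and much of the work in fair division responds by weakening the requirement. A different response is to keep the requirement and ask which instances can meet it.

Gorantla, Marwaha, and Velusamy~\cite{GMV} showed that a large supply is enough. In their model there are $t$ types of items, and $n$ additive agents form $d$ groups. Agents in a group have the same valuation, and the valuations of different groups are not proportional. Assume that the number of copies of each type is divisible by $g$, the greatest common divisor of the group sizes; this assumption cannot be dropped in general. Then an envy-free allocation exists as soon as every type has at least $\mu$ copies, for some finite $\mu$. Writing $\delta$ for the smallest angle between two valuations, they proved that $\mu\in O(n^2\sqrt t/(g\delta))$ for $d=2$ and that $\mu\in O(n^2/(g\delta))$ for $t=2$. They also gave two-group instances with $\mu\in\Omega(n^2/(g\delta))$.

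Gagushin, Mertzanidis, and Psomas~\cite{GMP} obtained the first bound for arbitrary $d$ and $t$, namely $\mu\in O(tn^3/(g\delta^2))$. It improves to $O(n^3/\delta^2)$ when every group is a single agent. Their general bound exceeds the lower bound by a factor of $tn/\delta$, and they pose the problem of finding the right dependence on $t$, $n$, and $\delta$. We solve this problem here.

\subsection{Our Contributions}

Our first result (\Cref{thm:main}) is that, for any number of groups and item types,
\[
\mu\le \frac{30\,n^2}{g\sin\delta}\in O\!\left(\frac{n^2}{g\delta}\right).
\]
This matches the lower bound of~\cite{GMV} up to an absolute constant. The number of item types has disappeared, so the bound is new even for two groups. The proof gives a polynomial-time algorithm.

\paragraph{The number of groups.} The lower bound of~\cite{GMV} uses two large groups, so it says nothing about instances with many distinct valuations. We show that these need fewer copies (\Cref{thm:many}), and we give a nearly matching lower bound (\Cref{thm:lower}). With $N=n/g$, for all $2\le d\le N$ and $\delta\le 1/100$, the worst-case threshold satisfies
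\[
\Omega\!\left(\frac{n^2}{gd\delta\,\log^{3/2}N}\right)\ \le\ \mu\ \le\ O\!\left(\frac{n^2\log^{11}N}{gd\delta}\right).
\]
The upper bound holds for every $\delta$. For $d=n$ the threshold is therefore $\widetilde\Theta(n/\delta)$.

\paragraph{Chores and a single dissimilar agent.} All three theorems hold for chores, with $\delta$ the smallest angle between cost vectors (\Cref{cor:chores}). We also show that $30n^2/\sin\delta$ copies suffice whenever just one agent is at angle at least $\delta$ from all the others (\Cref{cor:single}).

\subsubsection*{Our Techniques}

Giving every agent the same extra bundle does not affect envy. As in~\cite{GMV}, this turns the problem into a congruence. We allow bundles with negative entries, and look for an envy-free allocation with small entries whose total is congruent to the supply modulo $n$.

The approach of~\cite{GMP} is to build a fractional allocation with a positive envy gap between every two groups, and then to round it. Their gap is quadratic in the distance between the valuations, and it must cover the rounding error of every item type. We avoid both losses by using \emph{menus}. If every agent takes her favorite bundle from a common list, the outcome is envy-free without any gap. Our \textsc{Isolation} mechanism creates slack for one group only, at a cost linear in $1/\delta$, and lets the other groups choose from a menu. The isolated group can then absorb a remainder in all item types at once. Isolating a few groups solves the congruence and proves \Cref{thm:main}.

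To gain a factor of $d$, many groups must share the remainder. We no longer control their choices exactly, so we instead study the set $\cS\subseteq(\Z/n\Z)^t$ of all residues attained by small envy-free allocations. An inclusion--exclusion identity for menus shows that no nontrivial character is close to $1$ on all of $\cS$. Nested menus built from random hyperplanes show that $\cS$ has density $n^{-O(\log d)}$, regardless of $t$. A Fourier argument then writes every residue as a sum of polylogarithmically many elements of $\cS$. This suffices, because sums of envy-free allocations are envy-free.

\paragraph{Future Directions.} We do not determine the polylogarithmic factor when $d$ grows, and we have not optimized the exponent $11$. Unlike \Cref{thm:main}, \Cref{thm:many} is only an existence result, and an efficient algorithm for it would be interesting.

\subsection{Related Work}

\paragraph{Items with many copies.} The closest works are~\cite{GMV} and~\cite{GMP}. Garg, Narayan, and Shen~\cite{GNS} also give a sufficient number of copies in this model. Like~\cite{GMP}, they round a fractional allocation with large envy margins, which they analyze through the KL-divergence. Bentert et al.~\cite{BBDJK} study how to remove the envy from a given allocation by adding goods. They show that, with unlimited supply, envy between two agents with non-proportional valuations can always be resolved. Our \Cref{lem:separate} is a quantitative relative of this fact. In their problem the additional goods need not be used up, whereas using up the supply exactly is the main difficulty here.

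\paragraph{Stochastic settings.} When values are random, envy-free allocations exist with high probability once there are enough items~\cite{DGKPS,MS21}. Divisibility by $n$ affects the threshold in that setting too~\cite{MS20}. Our results concern worst-case valuations.

\paragraph{Tools.} We use the fact, familiar from Goemans and Williamson~\cite{GW}, that a random hyperplane separates two vectors with probability equal to their angle divided by $\pi$. \Cref{lem:amplify} rests on an elementary form of Chang's principle~\cite{Chang} that the large Fourier coefficients of a dense set have low additive dimension.

\section{Preliminaries}\label{sec:prelims}

The $n$ agents form $d\ge2$ groups of sizes $n_1\le\dots\le n_d$, and $g=\gcd(n_1,\dots,n_d)$. For $S\subseteq[d]$, let $n(S)=\sum_{i\in S}n_i$. There are $k_z$ copies of item type $z\in[t]$, and $\kb=(k_1,\dots,k_t)$. An \emph{allocation} gives each agent a bundle in $\Z_{\ge0}^t$, and the bundles must sum to $\kb$. Agents in group $i$ value a bundle $y$ at $\ip{v_i}{y}$, where $v_i\in\R^t_{\ge0}$ is nonzero. Items are goods unless we say otherwise. We write $\eb_z$ for the $z$-th unit vector, and congruences between vectors are coordinatewise.

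\paragraph{Dissimilarity.} Let $u_i=v_i/\norm{v_i}_2$. An instance is \emph{$\delta$-dissimilar}, for $\delta\in(0,\pi/2]$, if the angle between $u_i$ and $u_j$ is at least $\delta$ for all $i\neq j$. We assume this throughout, and set $\Delta=\sin\delta\ge 2\delta/\pi$. Since all angles are at most $\pi/2$, the Euclidean distance from $u_j$ to the line spanned by $u_i$ is at least $\Delta$.

Let $\mu(n,d,g,\delta)$ be the least $\mu$ such that every $\delta$-dissimilar instance with these parameters has an envy-free allocation whenever all $k_z$ are at least $\mu$ and divisible by $g$. The group sizes and $t$ are otherwise arbitrary.

Our upper bounds give identical bundles to the agents of a group. Dividing all $n_i$ and all $k_z$ by $g$ does not change the set of such allocations, so it is enough to prove the upper bounds for $g=1$. Our lower bound does not assume identical bundles.

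\paragraph{Signed allocations.} A \emph{signed allocation} is a tuple $x=(x_1,\dots,x_d)$ with $x_i\in\Z^t$. Its \emph{size} is $\norm{x}=\max_i\norm{x_i}_\infty$, and its \emph{supply} is $\sigma(x)=\sum_i n_ix_i$. It is envy-free if $\ip{u_i}{x_i}\ge\ip{u_i}{x_j}$ for all $i,j$. A sum of envy-free signed allocations is envy-free.

\begin{lemma}\label{lem:shift}
Let $x$ be an envy-free signed allocation with $\sigma(x)\equiv\kb\pmod n$. If $k_z\ge 2n\norm{x}$ for all $z\in[t]$, then an envy-free allocation exists.
\end{lemma}

\begin{proof}
Give each agent of group $i$ the bundle $x_i+(\kb-\sigma(x))/n$. These bundles are integral and sum to $\kb$. The common summand does not affect envy. Its entries are at least $2\norm{x}-\norm{x}$, so the bundles are nonnegative.
\end{proof}

\paragraph{Menus.} Write $y\succ_j y'$ if $\ip{u_j}{y-y'}>0$, or if $\ip{u_j}{y-y'}=0$ and the first nonzero entry of $y-y'$ is positive. This is a translation-invariant total order on $\Z^t$, and $\eb_z\succ_j0$ for all $z$. A \emph{menu} is a finite nonempty set $P\subseteq\Z^t$. Let $x(P)$ be the signed allocation in which each group $j$ chooses the $\succ_j$-largest element of $P$. It is always envy-free.

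\paragraph{Rounding.} Let $\kappa=\sqrt{\ln(2d)}>1$, and define the norm
\[
\norm{y}_U=\max\bigl\{\norm{y}_\infty,\ |\ip{u_1}{y}|,\dots,|\ip{u_d}{y}|\bigr\}.
\]
The following standard facts are proved in \Cref{app:prelims}.

\begin{lemma}\label{lem:round}
Let $y\in\R^t$.
\begin{enumerate}
\item[(a)] For every $u\in[0,1]^t$ there is $e\in\Z^t$ with $\norm{e-y}_\infty<1$ and $|\ip{u}{e-y}|\le1$.
\item[(b)] There is $e\in\Z^t$ with $\norm{e-y}_U\le\kappa$.
\end{enumerate}
\end{lemma}

\section{An Optimal Condition for the Existence of Envy-Free Allocations}\label{sec:main}

Our goal is a mechanism that can give group $i$ any bundle from the set
\[
Y_i(b,\Lambda)=\{y\in\Z^t:\ |\ip{u_i}{y}|\le b,\ \norm{y}_\infty\le\Lambda\}
\]
without changing the bundles of the other groups. For each other group, we first construct a bundle that it prefers to everything in this set, and that group $i$ does not want.

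\begin{lemma}\label{lem:separate}
Let $i\ne j$, $b\ge1$, and $\Lambda\ge0$. There is $\xi_{ij}\in\Z^t$ with $\norm{\xi_{ij}}_\infty\le\Lambda+14b/\Delta$ such that $\ip{u_i}{\xi_{ij}}\le-b$ and $\ip{u_j}{\xi_{ij}}>\ip{u_j}{y}$ for all $y\in Y_i(b,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\R$ minimize $\norm{u_j-\alpha u_i}_1$, and call the minimum $D$. The $\ell_1$ norm dominates the $\ell_2$ norm, so $D\ge\Delta$, and $|\alpha|\le1+D$ by the triangle inequality. Hence, for every $f\in\R^t$,
\begin{equation}\label{eq:transfer}
|\ip{u_j}{f}|\le D\norm{f}_\infty+(1+D)\,|\ip{u_i}{f}|.
\end{equation}
By LP duality, there is $\zeta\in\R^t$ with $\norm{\zeta}_\infty\le1$, $\ip{u_i}{\zeta}=0$, and $\ip{u_j}{\zeta}=D$. Set
\[
\lambda=\Lambda+3b+4+\frac{2b+2}{D}.
\]
Obtain $\xi=\xi_{ij}$ by rounding $\lambda\zeta-(b+1)\one/\norm{u_i}_1$, using \Cref{lem:round}(a) with $u=u_i$. Since $\norm{u_i}_1\ge1$, we get
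\[
\norm{\xi-\lambda\zeta}_\infty<b+2\qquad\text{and}\qquad -b-2\le\ip{u_i}{\xi}\le-b.
\]
For $y\in Y_i(b,\Lambda)$, apply~\eqref{eq:transfer} to $f=\xi-\lambda\zeta-y$. This gives
\[
\ip{u_j}{\xi-y}>\lambda D-D(\Lambda+b+2)-(1+D)(2b+2)=0.
\]
Finally, $\norm{\xi}_\infty\le\lambda+b+2\le\Lambda+10b+4b/\Delta\le\Lambda+14b/\Delta$.
\end{proof}

The \textsc{Isolation} mechanism for group $i$, with parameters $(b,\Lambda)$, takes a vector $y\in Y_i(b,\Lambda)$ as input. It gives $y$ to group $i$, and lets every other group choose from the menu $\{\xi_{ij}:j\ne i\}$.

\begin{lemma}\label{lem:isolate}
For every $y\in Y_i(b,\Lambda)$, the output of \textsc{Isolation} is envy-free and has size at most $\Lambda+14b/\Delta$. The bundles of the groups $j\ne i$ do not depend on $y$. In particular, the supply is $\sigma_0+n_iy$ for a vector $\sigma_0$ that does not depend on $y$.
\end{lemma}

\begin{proof}
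Group $i$ values $y$ at $-b$ or more, and every element of the menu at $-b$ or less. A group $j\ne i$ values its choice at least as much as every element of the menu. This includes $\xi_{ij}$, which it prefers to $y$. The other claims follow from the construction.
\end{proof}

Isolating several groups, one for each step of a gcd computation, lets us reach any residue.

\begin{lemma}\label{lem:residue}
Let $q\ge1$ be an integer, and let $J\subseteq[d]$ be such that $q$ and the sizes $n_i$, $i\in J$, have greatest common divisor $1$. For every $r\in\Z^t$ there is an envy-free signed allocation $x$ with $\sigma(x)\equiv r\pmod q$ and $\norm{x}\le15q/\Delta$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=1$, take $x=0$. Otherwise, pick $i\in J$ with $q'=\gcd(q,n_i)<q$, and let $p=q/q'\ge2$. Consider \textsc{Isolation} for group $i$ with parameters $(p,p)$, whose supply is $\sigma_0+n_iy$.

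By induction there is an envy-free $x'$ with $\sigma(x')\equiv r-\sigma_0\pmod{q'}$. Since $n_i/q'$ is invertible modulo $p$, the congruence
\[
n_iy\equiv r-\sigma_0-\sigma(x')\pmod q
\]
holds for all $y$ in some class $y_0+p\Z^t$. Round $y_0/p$ to $e$ by \Cref{lem:round}(a) with $u=u_i$. Then $y=y_0-pe$ lies in $Y_i(p,p)$. Let $x$ be the sum of $x'$ and the output of \textsc{Isolation} on $y$, so that $\sigma(x)\equiv r\pmod q$.

If $q'=1$, then $x'=0$ and $\norm{x}\le15p/\Delta=15q/\Delta$. If $q'\ge2$, then $\norm{x}\le15(p+q')/\Delta\le15q/\Delta$.
\end{proof}

Our first main result now follows.

\begin{theorem}\label{thm:main}
Consider a $\delta$-dissimilar instance. If
\[
k_z\ge\frac{30\,n^2}{g\sin\delta}\qquad\text{and}\qquad k_z\equiv0\pmod g
\]
for all $z\in[t]$, then an envy-free allocation exists. For rational valuations, it can be computed in polynomial time.
\end{theorem}

\begin{proof}
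Assume $g=1$. \Cref{lem:residue} with $q=n$ and $J=[d]$ gives an envy-free $x$ with $\sigma(x)\equiv\kb\pmod n$ and $\norm{x}\le15n/\Delta$. Now apply \Cref{lem:shift}. For general $g$, the condition becomes $k_z/g\ge30(n/g)^2/\Delta$, as claimed.

For the algorithm, replace $u_i$ by the rational vector $v_i/\norm{v_i}_\infty$. This section used only that $\norm{u_i}_\infty\le1\le\norm{u_i}_1$, $D\ge\Delta$, and $|\alpha|\le1+D$, and all of these remain true. The recursion in \Cref{lem:residue} has depth at most $\log_2n$. Each level solves $d-1$ linear programs and one congruence, and uses the greedy rounding of \Cref{lem:round}(a).
\end{proof}

\section{The Dependence on the Number of Groups}\label{sec:many}

We now improve \Cref{thm:main} by a factor of almost $d$. The proofs of two technical lemmas, \Cref{lem:cells,lem:amplify}, are given in \Cref{app:many}.

Until the statement of \Cref{thm:many}, assume that $g=1$. Let $L=n/d\ge1$ be the average group size, and note that $n_1\le L$. Let $G=(\Z/n\Z)^t$, and define
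\[
\cS(R)=\{\sigma(x)\bmod n:\ x\text{ is an envy-free signed allocation with }\norm{x}\le R\}\subseteq G.
\]
We have $0\in\cS(R)$ and $\cS(R)+\cS(R')\subseteq\cS(R+R')$. By \Cref{lem:shift}, it suffices to prove that $\cS(R)=G$ for some $R\in\widetilde O(L/\Delta)$.

\subsection{No Character Is an Obstruction}

The characters of $G$ are the maps $r\mapsto\exp(2\pi\mathrm{i}\ip{\theta}{r})$ with $n\theta\in\Z^t$. Such a character is nontrivial exactly when $\theta\notin\Z^t$. We write $\tn{\cdot}$ for the distance to the nearest integer.

\begin{lemma}\label{lem:character}
If $n\theta\in\Z^t$ and $\theta\notin\Z^t$, then $\tn{\ip{\theta}{r}}>1/10$ for some $r\in\cS(88L/\Delta)$.
\end{lemma}

\begin{proof}
Suppose not. Let $\theta_j\in(-\frac12,\frac12]^t$ be congruent to $n_j\theta$ modulo $1$, and define the real-valued linear function $F(x)=\sum_j\ip{\theta_j}{x_j}$. Then $F(x)\equiv\ip{\theta}{\sigma(x)}\pmod1$. Therefore
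\begin{equation}\label{eq:near}
\tn{F(x-x')}\le\tfrac15\quad\text{for all envy-free $x,x'$ of size at most $88L/\Delta$.}
\end{equation}

\emph{Step 1: moving a single group changes $F$ by little.} Let $b=\lceil L\rceil$ and $Y_i=Y_i(b,30b/\Delta)$. We claim that
\begin{equation}\label{eq:single}
|\ip{\theta_i}{y}|\le\tfrac15\quad\text{for all $i\in[d]$ and $y\in Y_i$.}
\end{equation}
The outputs of \textsc{Isolation} on $y$ and on $0$ have size at most $44b/\Delta\le88L/\Delta$. So~\eqref{eq:near} gives $\tn{\ip{\theta_i}{y}}\le1/5$ for all $y\in Y_i$. Taking $y=\eb_z$ shows that $|\theta_{i,z}|\le1/5$.

Every $y\in Y_i$ can be reached from $0$ by unit steps without leaving $Y_i$. Indeed, use $|y_z|$ steps $\operatorname{sign}(y_z)\eb_z$ for each $z$. While steps of both signs remain, take a negative step if the current $u_i$-value is positive, and a positive step otherwise. This keeps the value in $[-1,1]$, and afterwards the value moves monotonically to $\ip{u_i}{y}$.

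Along this path, $\ip{\theta_i}{\cdot}$ starts at $0$, changes by at most $1/5$ in each step, and is always within $1/5$ of an integer. That integer must always be $0$, which proves~\eqref{eq:single}. Taking $y=b\eb_z$ gives
\begin{equation}\label{eq:small}
|\theta_{i,z}|\le\frac1{5L}\quad\text{for all $i$ and $z$.}
\end{equation}

\emph{Step 2: $\sum_j\theta_{j,z}=0$ for every $z$.} Fix $z$. Call a menu $P$ \emph{admissible} if $0\in P$ and all its elements have $\ell_\infty$ norm at most $29/\Delta$. For such a menu, let
\[
\psi(P)=x(P\cup\{\eb_z\})-x(P),\qquad S(P)=\{j:\ \eb_z\succ_jp\text{ for all }p\in P\}.
\]
Thus $S(P)$ is the set of groups on which $\psi(P)$ is nonzero. We prove that $|F(\psi(P))|\le1/5$ by induction on $|S(P)|$.

If $S(P)$ is empty, there is nothing to prove. If $S(P)=\{i\}$, then $F(\psi(P))=\ip{\theta_i}{y}$ for $y=\eb_z-x_i(P)$. Since $0\in P$, we have $0\le\ip{u_i}{x_i(P)}\le\ip{u_i}{\eb_z}\le1$. Also $\norm{y}_\infty\le30/\Delta$. Hence $y\in Y_i$, and~\eqref{eq:single} applies.

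Now let $i\ne j$ both lie in $S(P)$. Let $\xi=\xi_{ij}$ be given by \Cref{lem:separate} with parameters $(2,1)$. Then $\norm{\xi}_\infty\le29/\Delta$, and we have $\xi\succ_j\eb_z$ and $-\xi\succ_i\eb_z$. So the three menus
\[
P_1=P\cup\{\xi\},\qquad P_2=P\cup\{-\xi\},\qquad P_3=P\cup\{\xi,-\xi\}
\]
are admissible, and each $S(P_a)$ is a proper subset of $S(P)$.

Every group ranks one of $\xi,-\xi$ below $0$. Adding that vector to a menu that contains $0$ does not change the group's choice. Thus, for every menu $Q$ containing $0$,
\[
x(Q)=x(Q\cup\{\xi\})+x(Q\cup\{-\xi\})-x(Q\cup\{\xi,-\xi\}).
\]
Applying this to $Q=P\cup\{\eb_z\}$ and to $Q=P$ gives $\psi(P)=\psi(P_1)+\psi(P_2)-\psi(P_3)$. By induction, $|F(\psi(P))|\le3/5$. By~\eqref{eq:near}, $F(\psi(P))$ is within $1/5$ of an integer, and this integer must be $0$. This completes the induction.

For $P=\{0\}$ we have $\psi(P)=(\eb_z,\dots,\eb_z)$, so $|\sum_j\theta_{j,z}|\le1/5$. The sum is congruent to $n\theta_z$ modulo $1$, so it is an integer, and hence it is $0$.

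\emph{Step 3: a contradiction.} Pick a coordinate $z$ in which $\theta$ is not an integer, and write $\tau_j=\theta_{j,z}$. We have $n_1\tau_j\equiv n_j\tau_1\pmod1$, and $|n_1\tau_j|\le1/5$ by~\eqref{eq:small}. If $\tau_1=0$, then all $\tau_j$ vanish. Since $g=1$, the $z$-th coordinate of $\theta$ would then be an integer. So $\tau_1\ne0$, and by symmetry we may assume that $\tau_1>0$.

If $n_j\tau_1\le1/2$, then the congruence is an equality, and so $\tau_j\ge\tau_1$. The number of remaining groups is at most $2n\tau_1$, which is at most $2d/5$ by~\eqref{eq:small}. Each of them has $\tau_j\ge-1/(5L)$. Therefore
\[
\sum_j\tau_j\ \ge\ \frac{3d}{5}\,\tau_1-\frac{2n\tau_1}{5L}\ =\ \frac{d\tau_1}{5}\ >\ 0,
\]
contradicting Step 2.
\end{proof}

\subsection{Many Residues Are Attainable}

Let $\ell=\lceil20\ln d\rceil$. The next lemma provides short menus that let us offer a small bundle to roughly a prescribed number of agents.

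\begin{lemma}\label{lem:cells}
There are an integer $0\le m\le\ell$, vectors $\xi_1,\dots,\xi_m\in\Z^t$ with $\norm{\xi_a}_\infty\in O(\log^2d/\Delta)$, and nonempty sets $I_a\subseteq O_a\subseteq[d]$ for $0\le a\le m$, with the following properties.
\begin{enumerate}
\item[(i)] $I_0=[d]$, $|I_a|\ge|I_{a-1}|/20$ for $1\le a\le m$, and $|I_m|<100\ell$.
\item[(ii)] $n(O_a)\le2L|I_a|$ for all $a$.
\item[(iii)] If $e\in\Z^t$ and $\norm{e}_U\le61\kappa$, then the set of groups that choose $e$ from the menu $\{e,\xi_1,\dots,\xi_a\}$ contains $I_a$ and is contained in $O_a$.
\end{enumerate}
\end{lemma}

We cannot predict exactly who chooses which $\xi_a$. However, these choices affect the supply only through a subgroup with few generators.

\begin{lemma}\label{lem:dense}
For some $R\in O(L\log^3d/\Delta)$, we have $|\cS(R)|\ge n^{-\ell}|G|$.
\end{lemma}

\begin{proof}
Let $H\subseteq G$ be the subgroup generated by $\xi_1,\dots,\xi_m$. Since $|H|\le n^\ell$, it suffices to prove that $\cS(R)+H=G$. Put $W_a=2L|I_a|$.

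Fix a target $r^*\in\Z^t$. We maintain an envy-free signed allocation $x$ and a remainder $r\in\Z^t$ such that, in $G$,
\begin{equation}\label{eq:invariant}
r^*-\sigma(x)-n_1r\in H.
\end{equation}
To start, \Cref{lem:residue} with $q=n_1$ gives $x$ with $\sigma(x)\equiv r^*\pmod{n_1}$ and $\norm{x}\le15L/\Delta$. Let $r=(r^*-\sigma(x))/n_1$. Round $r/n$ by \Cref{lem:round}(b), and subtract $n$ times the result from $r$. This preserves~\eqref{eq:invariant} and ensures that $\norm{r}_U\le\kappa n\le60\kappa W_0$.

We now run phases $a=0,\dots,m-1$. Phase $a$ begins with $\norm{r}_U\le60\kappa W_a$, and repeats the following step six times.

Round $r/W_a$ to $e$ by \Cref{lem:round}(b), so that $\norm{e}_U\le61\kappa$. Let $P=\{e,\xi_1,\dots,\xi_a\}$, and let $w$ be the number of agents who choose $e$ from $P$. By \Cref{lem:cells}, $n_1|I_a|\le w\le W_a$. Set $\lambda=\floor{W_a/w}\ge1$, and update
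\[
x\leftarrow x+\lambda n_1\,x(P),\qquad r\leftarrow r-\lambda we.
\]
Since $\sigma(x(P))-we\in H$, the update preserves~\eqref{eq:invariant}. Since $\lambda n_1\le W_a/|I_a|=2L$, it increases $\norm{x}$ by $O(L\log^2d/\Delta)$.

Let $\beta=\lambda w/W_a$, which lies in $[1/2,1]$. The new remainder is $(1-\beta)r+\beta(r-W_ae)$, so its norm is at most $\frac12\norm{r}_U+\kappa W_a$. Hence the bound $\norm{r}_U\le60\kappa W_a$ holds throughout the phase. After six steps,
\[
\norm{r}_U\le\Bigl(\frac{60}{64}+2\Bigr)\kappa W_a\le3\kappa W_a\le60\kappa W_{a+1},
\]
as the next phase requires.

After all phases, $\norm{r}_U\le60\kappa W_m\le b$, where $b=12000\kappa\ell L$. Thus $r\in Y_1(b,b)$. Add to $x$ the output of \textsc{Isolation} for group $1$ on input $r$. Its size is at most $15b/\Delta$, and its supply is $\sigma_0+n_1r$, where $\sigma_0$ does not depend on $r^*$.

The final signed allocation is envy-free and has size $O(L\log^3d/\Delta)$. By~\eqref{eq:invariant}, its supply lies in $r^*+\sigma_0+H$. Since $r^*$ was arbitrary, $\cS(R)+H=G$.
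\end{proof}

\subsection{All Residues Are Attainable}

The last ingredient is a statement about finite abelian groups. Its bound depends on the density of the set and not on the order of the group, which keeps $t$ out of our result.

\begin{lemma}\label{lem:amplify}
Let $G$ be a finite abelian group, let $p\ge1$ be an integer, and let $B\subseteq G$ satisfy $0\in B$ and $|B|\ge2^{-p}|G|$. Suppose that for every nonzero homomorphism $\theta:G\to\R/\Z$ there is $b\in B$ with $\tn{\theta(b)}\ge1/10$. Then every element of $G$ is a sum of $O(p^4)$ elements of $B$.
\end{lemma}

We can now prove our second main result, for arbitrary $g$.

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ for which the following holds. Consider a $\delta$-dissimilar instance. If
\[
k_z\ge\frac{C\,n^2\log^{11}(n/g)}{g\,d\,\delta}\qquad\text{and}\qquad k_z\equiv0\pmod g
\]
for all $z\in[t]$, then an envy-free allocation exists.
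\end{theorem}

\begin{proof}
Assume $g=1$. Choose $R\in O(L\log^3d/\Delta)$ large enough for both \Cref{lem:character} and \Cref{lem:dense}. Then $B=\cS(R)$ satisfies the hypotheses of \Cref{lem:amplify} with $p=\lceil\ell\log_2n\rceil\in O(\log^2n)$. Hence $\cS(R')=G$ for some
\[
R'\in O(p^4R)\subseteq O\!\left(\frac{n\log^{11}n}{d\,\delta}\right).
\]
By \Cref{lem:shift}, $2nR'$ copies of each type suffice. The general case follows by dividing the group sizes and the supply by $g$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We extend the two-group lower bound of~\cite{GMV} to any number of groups. In our instances, one item type is worth far more than the others. It cannot be divided evenly, so many agents must be compensated with items of small value.

\begin{theorem}\label{thm:lower}
Let $N=n/g$ be an integer, let $2\le d\le N$, and let $0<\delta\le1/100$. For both goods and chores,
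\[
\mu(n,d,g,\delta)\in\Omega\!\left(\frac{n^2}{g\,d\,\delta\,\log N\sqrt{\log d}}\right)
\qquad\text{and}\qquad
\mu(n,2,g,\delta)\in\Omega\!\left(\frac{n^2}{g\delta}\right).
\]
The instances have $O(\log d)$ item types.
\end{theorem}

\begin{proof}
Let $q$ be the largest integer that is coprime to $N$ and at most $\max\{1,N/(2d)\}$. Set $n_1=\dots=n_{d-1}=gq$ and $n_d=n-(d-1)gq$. These sizes are positive, and their greatest common divisor is $g$.

\emph{The instance.} There is one \emph{major} item type, and there are $T=\lceil8\ln d\rceil$ \emph{minor} types. Choose $\omega_1,\dots,\omega_d\in\{1,2\}^T$ with pairwise Hamming distance at least $T/4$. A greedy choice succeeds because, by Hoeffding's inequality, each word excludes at most an $\exp(-T/8)\le1/d$ fraction of all words. Fix an irrational $\beta$ with $4\delta\le\beta\sqrt T\le5\delta$, and let $v_i=(1,\beta\omega_i)$ be the value or cost vector of group $i$.

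We have $\norm{v_i}_2^2\le1+100\delta^2\le2$. By Lagrange's identity, the angle $\varphi$ between $v_i$ and $v_j$ satisfies
\[
\norm{v_i}_2^2\,\norm{v_j}_2^2\,\sin^2\varphi\ \ge\ \beta^2\norm{\omega_i-\omega_j}_2^2\ \ge\ 4\delta^2.
\]
So the instance is $\delta$-dissimilar. Let the major type have $gk$ copies, where $k$ is as large as we like and $k\equiv q\floor{N/2}\pmod N$.

\emph{Major items are divided unevenly.} Suppose that an allocation is envy-free. Agents in the same group then have bundles of equal value. Since $\beta$ is irrational, all agents of group $i$ hold the same number $m_i$ of major items. Let $m^*=\max_im_i$ and $E=\sum_in_i(m^*-m_i)$. We claim that
\begin{equation}\label{eq:deficit}
E\ge gq\floor{N/2}.
\end{equation}
If $q=1$, then $E/g=Nm^*-k$ is nonnegative and congruent to $-\floor{N/2}$ modulo $N$, which proves the claim.

If $q>1$, let $a=\sum_{i<d}(m_i-m_d)$. Then $k=Nm_d+qa$, so $a\equiv\floor{N/2}\pmod N$, and hence $|a|\ge\floor{N/2}$. If $a<0$, then $E\ge gq\sum_{i<d}(m_d-m_i)=gq|a|$. If $a>0$, then $m^*-m_d\ge a/d$ and $n_d\ge n/2\ge gqd$, so $E\ge gqa$. This proves~\eqref{eq:deficit}.

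\emph{Many minor items are needed.} Each agent of group $i$ must hold at least $(m^*-m_i)/(2\beta)$ minor items. For goods, she would otherwise envy an agent with $m^*$ major items. For chores, that agent would envy her. There must therefore be at least $E/(2\beta)$ minor items in total. So no envy-free allocation exists if every minor type has fewer than
\[
\mu_0=\frac{gq\floor{N/2}}{10\,\delta\sqrt T}
\]
copies. Since $\delta\le1/100$ and $\sqrt T<5\floor{N/2}$, we have $\mu_0>2g$. Some multiple of $g$ thus lies in $[\mu_0/2,\mu_0)$, and
\[
\mu(n,d,g,\delta)\ge\frac{\mu_0}{2}\in\Omega\!\left(\frac{nq}{\delta\sqrt{\log d}}\right).
\]

\emph{The size of $q$.} By Chebyshev's estimate, some prime of size $O(\log N)$ does not divide $N$. Considering its powers shows that $q\in\Omega(N/(d\log N))$, which gives the first bound. For $d=2$ and $N>128$, Bertrand's postulate gives a prime in $(N/16,N/8]$ and a prime in $(N/8,N/4]$. Their product exceeds $N$, so one of them does not divide $N$. Thus $q\in\Omega(N)$, which gives the second bound.
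\end{proof}

Combining the three theorems gives the thresholds announced in the introduction.

\begin{corollary}\label{cor:tight}
For $0<\delta\le1/100$ and $2\le d\le n/g$,
\[
\max_{d'}\mu(n,d',g,\delta)\in\Theta\!\left(\frac{n^2}{g\delta}\right)
\qquad\text{and}\qquad
\mu(n,d,g,\delta)\in\widetilde\Theta\!\left(\frac{n^2}{g\,d\,\delta}\right),
\]
where $\widetilde\Theta$ hides factors polylogarithmic in $n/g$. In particular, $\mu(n,n,1,\delta)\in\widetilde\Theta(n/\delta)$.
\end{corollary}

\section{Extensions}

\subsection{Chores}

For chores, group $i$ has a nonzero cost vector $c_i\in\R^t_{\ge0}$. An allocation is envy-free if no agent finds another bundle cheaper than her own. The bound of~\cite{GMP} for chores is stated in terms of KL-divergences, and it grows with $t$ and with the logarithm of the inverse of the smallest normalized cost. In terms of angles, chores behave exactly like goods.

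\begin{corollary}\label{cor:chores}
\Cref{thm:main,thm:many} and \Cref{cor:tight} hold for chores, where $\delta$ is a lower bound on the angle between the cost vectors of any two groups.
\end{corollary}

\begin{proof}
Assume $g=1$, and consider the goods instance with $v_i=c_i$. The proofs of both theorems attain every residue modulo $n$ within the stated size. So there is an envy-free signed allocation $x$ of that size with $\sigma(x)\equiv-\kb\pmod n$. Then $-x$ is envy-free for the costs, and $\sigma(-x)\equiv\kb\pmod n$. The shift in \Cref{lem:shift} does not affect envy for chores either. The lower bounds were proved for chores in \Cref{thm:lower}.
\end{proof}

\subsection{A Single Dissimilar Agent}

Gorantla et al.~\cite{GMV} showed that a finite threshold exists whenever some agent has a unique valuation. We can bound this threshold using only that agent's distance from the others.

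\begin{corollary}\label{cor:single}
Suppose that the valuation of one agent makes an angle of at least $\delta$ with the valuation of every other agent. The other valuations may be arbitrarily close to each other. If $k_z\ge30n^2/\sin\delta$ for all $z\in[t]$, then an envy-free allocation exists and can be computed in polynomial time.
\end{corollary}

\begin{proof}
Treat each agent as a group, and let $J$ consist of the distinguished agent. The proof of \Cref{lem:residue} uses dissimilarity only for pairs that contain a group of $J$. Apply it with $q=n$, and conclude as in \Cref{thm:main}.
\end{proof}

\appendix

\section{Proofs missing from \Cref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of \Cref{lem:round}]
For (a), round the coordinates one at a time, keeping track of the accumulated error $\sum_zu_z(e_z-y_z)$. Round down if this error is positive, and round up otherwise. Each step changes the error by at most $1$, so it stays in $[-1,1]$.

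For (b), round the coordinates independently to adjacent integers, so that $\EE[e]=y$. Since $\norm{u_j}_2=1$, Hoeffding's inequality gives $\Pr[|\ip{u_j}{e-y}|>\kappa]\le2\exp(-2\kappa^2)=1/(2d^2)$. A union bound over $j$ completes the proof.
\end{proof}

\section{Proofs missing from \Cref{sec:many}}\label{app:many}

\begin{proof}[Proof of \Cref{lem:cells}]
Let $\epsilon=1/(100\ell)$. Since $\ell\ge14$, we have $\epsilon\le1/1400$. Start with $I_0=O_0=[d]$. Given $I=I_{a-1}$ and $O=O_{a-1}$, stop if $s=|I|$ is less than $1/\epsilon$. Otherwise, proceed as follows.

\emph{A random cut.} Choose $i\in I$ uniformly at random. Let $\gamma$ be a standard Gaussian vector in the subspace $\operatorname{span}(u_1,\dots,u_d)\cap u_i^\perp$. Define the slab
\[
Z=\{j\in[d]:\ |\ip{u_j}{\gamma}|\le\epsilon\Delta\},
\]
and let $s^\pm$ be the number of $j\in I$ with $\pm\ip{u_j}{\gamma}>0$. We claim that, with positive probability,
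\begin{equation}\label{eq:cut}
s^+,s^-\ge\frac{s}{10},\qquad |I\cap Z|\le30\epsilon s,\qquad n(O\cap Z)\le30\epsilon\,n(O),\qquad\norm{\gamma}_\infty\le3\kappa.
\end{equation}

Condition on $i$, and take distinct $j,j'\in I\setminus\{i\}$. The numbers $\ip{u_j}{\gamma}$ and $\ip{u_{j'}}{\gamma}$ have opposite signs with probability $\varphi/\pi$, where $\varphi$ is the angle between the projections of $u_j$ and $u_{j'}$ onto $u_i^\perp$. This is the angle at $u_i$ of the spherical triangle with vertices $u_i,u_j,u_{j'}$. The angles of a spherical triangle, even a degenerate one, sum to at least $\pi$. Averaging over $i$ gives
\[
\EE[s^+s^-]\ge\frac1s\binom s3\ge\frac{s^2}{7}.
\]
Since $s^+s^-\le s^2/4$ always, we have $s^+s^-\ge s^2/10$ with probability at least $(\frac17-\frac1{10})/(\frac14-\frac1{10})=\frac27$. This event implies the first condition of~\eqref{eq:cut}.

For $j\ne i$, the variable $\ip{u_j}{\gamma}$ is a centered Gaussian with standard deviation at least $\Delta$. Hence every $j\in[d]$ lies in $Z$ with probability at most $1/s+\epsilon\le2\epsilon$. By Markov's inequality, the second and third conditions each fail with probability at most $1/15$.

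Given $i$, the variances $\nu_z$ of the coordinates of $\gamma$ are the diagonal entries of an orthogonal projection of rank at most $d$. So $\nu_z\le1$ and $\sum_z\nu_z\le d$. Using $\exp(-c/\nu)\le\nu\exp(-c)$ for $c\ge1$ and $0<\nu\le1$, the last condition fails with probability at most
\[
\sum_{z:\,\nu_z>0}2\exp\Bigl(-\frac{9\kappa^2}{2\nu_z}\Bigr)\le2d\,(2d)^{-9/2}<\frac1{15}.
\]
Since $2/7>3/15$, some $\gamma$ satisfies~\eqref{eq:cut}. Fix it.

\emph{Choosing a side.} Let
\[
I^\pm=\{j\in I:\ \pm\ip{u_j}{\gamma}>\epsilon\Delta\},\qquad
O^\pm=\{j\in O:\ \pm\ip{u_j}{\gamma}\ge-\epsilon\Delta\}.
\]
By~\eqref{eq:cut}, both $I^+$ and $I^-$ have at least $s/10-30\epsilon s\ge s/20$ elements. They are disjoint, so each has at most $19s/20$ elements. Moreover,
\[
\frac{n(O^+)+n(O^-)}{|I^+|+|I^-|}\le\frac{1+30\epsilon}{1-30\epsilon}\cdot\frac{n(O)}{|I|}\le\Bigl(1+\frac{0.62}{\ell}\Bigr)\frac{n(O)}{|I|}.
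\]
After replacing $\gamma$ by $-\gamma$ if necessary, the ratio $n(O^+)/|I^+|$ obeys the same bound. Set $I_a=I^+$ and $O_a=O^+$.

Obtain $\xi_a$ by rounding $-62\kappa\gamma/(\epsilon\Delta)$ with \Cref{lem:round}(b). Then $\norm{\xi_a}_\infty\in O(\kappa^2\ell/\Delta)=O(\log^2d/\Delta)$, and
\begin{equation}\label{eq:margins}
\ip{u_j}{\xi_a}<-61\kappa\ \text{ for }j\in I_a,\qquad
\ip{u_j}{\xi_a}>61\kappa\ \text{ for }j\in O_{a-1}\setminus O_a.
\end{equation}

\emph{The three properties.} Since $|I_a|\le(19/20)^ad$, the process stops after $m\le\ell$ steps, and (i) holds. The ratio $n(O_a)/|I_a|$ starts at $L$ and grows by a total factor of at most $\exp(0.62)<2$, which gives (ii).

For (iii), note that the sets $I_a$ are nested, as are the sets $O_a$, and that $|\ip{u_j}{e}|\le61\kappa$ for all $j$. By~\eqref{eq:margins}, a group in $I_a$ strictly prefers $e$ to each of $\xi_1,\dots,\xi_a$. A group outside $O_a$ strictly prefers one of these vectors to $e$.
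\end{proof}

\begin{proof}[Proof of \Cref{lem:amplify}]
For a homomorphism $\theta:G\to\R/\Z$, let $\phi(\theta)=\EE_{b\in B}\exp(2\pi\mathrm{i}\,\theta(b))$ and $\rho(\theta)=\sqrt{1-|\phi(\theta)|^2}$. We have
\[
\rho(\theta)^2=\tfrac12\,\EE_{b,b'\in B}\bigl|1-\exp(2\pi\mathrm{i}\,\theta(b-b'))\bigr|^2,
\]
so Minkowski's inequality gives $\rho(\theta+\theta')\le\rho(\theta)+\rho(\theta')$. By Parseval's identity, $\sum_\theta|\phi(\theta)|^2=|G|/|B|\le2^p$. Put $K=p+2$. Then fewer than $2^K$ homomorphisms satisfy $\rho(\theta)\le1/2$.

Let $\Gamma=\{\theta\ne0:\ \rho(\theta)\le1/(2K)\}$. We choose pairs $(\theta_1,b_1),(\theta_2,b_2),\dots$ greedily. In round $a$, pick $\theta_a\in\Gamma$ with $\tn{\theta_a(b_{a'})}<1/(10K)$ for all $a'<a$, and stop if there is none. Then pick $b_a\in B$ with $\tn{\theta_a(b_a)}\ge1/10$.

Suppose that $K$ rounds are completed. Consider a combination of $\theta_1,\dots,\theta_K$ with coefficients in $\{0,\pm1\}$ whose first nonzero coefficient has index $a$. Its value at $b_a$ has distance at least $\frac1{10}-\frac{K-1}{10K}>0$ from the integers, so the combination is nonzero. Hence the $2^K$ subset sums of $\theta_1,\dots,\theta_K$ are distinct. All of them have $\rho\le1/2$, which is a contradiction.

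The process therefore stops with fewer than $K$ elements $b_a$. At that point, every $\theta\in\Gamma$ satisfies $\tn{\theta(b_a)}\ge1/(10K)$ for some $a$.

Let $X=b+\sum_a\varepsilon_ab_a$, where $b\in B$ and $\varepsilon_a\in\{0,1\}$ are uniform and independent. Then $X$ is always a sum of at most $K$ elements of $B$. Its Fourier coefficients $\widehat X(\theta)=\EE\exp(2\pi\mathrm{i}\,\theta(X))$ satisfy
\[
|\widehat X(\theta)|=|\phi(\theta)|\prod_a\cos\bigl(\pi\tn{\theta(b_a)}\bigr).
\]
If $\theta\in\Gamma$, then one cosine is at most $\cos(\pi/(10K))\le\exp(-1/(25K^2))$. If $\theta\ne0$ and $\theta\notin\Gamma$, then $|\phi(\theta)|\le\exp(-1/(8K^2))$. In both cases $|\widehat X(\theta)|\le\exp(-1/(25K^2))$. Therefore
\[
\sum_{\theta\ne0}|\widehat X(\theta)|^{25K^3+2}\le\exp(-K)\sum_\theta|\phi(\theta)|^2\le\exp(-K)\,2^p<1.
\]
By Fourier inversion, the sum of $25K^3+2$ independent copies of $X$ takes every value in $G$ with positive probability. So every element of $G$ is a sum of at most $K(25K^3+2)\in O(p^4)$ elements of $B$.
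\end{proof}

\begin{thebibliography}{DGK$^+$14}

\bibitem[BBD$^+$25]{BBDJK}
M.~Bentert, R.~Bredereck, E.~Deltl, P.~Jain, and L.~Kellerhals.
How to resolve envy by adding goods.
arXiv:2508.08682, 2025.

\bibitem[Cha02]{Chang}
M.-C.~Chang.
A polynomial bound in Freiman's theorem.
\emph{Duke Mathematical Journal}, 113(3):399--419, 2002.

\bibitem[DGK$^+$14]{DGKPS}
J.~P.~Dickerson, J.~Goldman, J.~Karp, A.~D.~Procaccia, and T.~Sandholm.
The computational rise and fall of fairness.
In \emph{Proceedings of AAAI}, 2014.

\bibitem[GMP25]{GMP}
E.~Gagushin, M.~Mertzanidis, and A.~Psomas.
On the existence of fair allocations for goods and chores under dissimilar preferences.
arXiv:2511.03810, 2025.

\bibitem[GMV23]{GMV}
P.~Gorantla, K.~Marwaha, and S.~Velusamy.
Fair allocation of a multiset of indivisible items.
In \emph{Proceedings of SODA}, 2023. arXiv:2202.05186.

\bibitem[GNS25]{GNS}
J.~Garg, V.~V.~Narayan, and Y.~E.~Shen.
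Designing truthful mechanisms for asymptotic fair division.
arXiv:2512.10892, 2025.

\bibitem[GW95]{GW}
M.~X.~Goemans and D.~P.~Williamson.
Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\emph{Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem[MS20]{MS20}
P.~Manurangsi and W.~Suksompong.
When do envy-free allocations exist?
\emph{SIAM Journal on Discrete Mathematics}, 34(3):1505--1521, 2020.

\bibitem[MS21]{MS21}
P.~Manurangsi and W.~Suksompong.
Closing gaps in asymptotic fair division.
\emph{SIAM Journal on Discrete Mathematics}, 35(2):668--706, 2021.

\end{thebibliography}

\end{document}
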